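\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d_+}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
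\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic maps with arbitrary measurable data]{Dirichlet problem for harmonic maps with arbitrary measurable data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harmonic maps, large BMO data, Carleson measure, non-uniqueness}

\begin{abstract}
Smooth harmonic maps from a Euclidean domain into a closed connected manifold are constructed for arbitrary measurable Dirichlet data. On the upper half-space and on bounded $C^{1,\alpha}$ domains, every measurable $f$ is the nontangential limit of a harmonic map satisfying a Carleson measure estimate in terms of $\|f\|_{BMO}$. This removes the smallness assumption from a theorem of Diebou Yomgne and Koch. Existence holds in fact on every bounded domain, with an optimal bound on the Green potential of the energy density. Uniqueness fails for every datum. On a bounded convex domain, the solutions with any fixed datum are even dense among all smooth harmonic maps.
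\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}

This paper concerns the Dirichlet problem for harmonic maps when the boundary data are merely measurable. Let $\Omega\subset\R^d$, $d\ge2$, be a domain, the model case being $\Rd=\{(x',x_d):x'\in\R^{d-1},\ x_d>0\}$. Let $N$ be a smooth closed connected Riemannian manifold of positive dimension, isometrically embedded in $\R^m$. Critical points of the energy $\int|\nabla u|^2$ among $N$-valued maps satisfy
\begin{equation}\label{E}
\Delta u+\Gamma(u)(\nabla u,\nabla u)=0\quad\text{in }\Omega.
\end{equation}
Here $\Gamma$ is the second fundamental form of $N$, with the sign for which geodesics solve $c''+\Gamma(c)(c',c')=0$. Given $f:\partial\Omega\to N$, we look for a solution with
\begin{equation}\label{D}
u=f\quad\text{on }\partial\Omega.
\end{equation}

For data of finite energy with values in a regular geodesic ball, existence is due to Hildebrandt, Kaul and Widman \cite{HKW} and uniqueness to J\"ager and Kaul \cite{JK}. For general targets, weak solutions of finite energy may be discontinuous everywhere \cite{Ri}. The existence theorems known to us for data of infinite energy rest on convexity or on smallness. Avil\'es, Choi and Micallef \cite{ACM} and Kendall \cite{Ke} treat rough data in regular balls. Benoist and Hulin \cite{BH} treat bounded measurable data in CAT(0) spaces; by lifting, this gives existence when $N$ has nonpositive curvature. For a general closed target the closest result is that of Diebou Yomgne and Koch \cite{DK}, which builds on \cite{KT,Wa}. They introduce the space $\X$ of bounded maps on $\Rd$ for which
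\begin{equation}\label{X}
|u|_{\X}=\sup_{x}x_d|\nabla u(x)|+\sup_{x',\,r>0}\Big(r^{1-d}\int_{B(x',r)}\int_0^r y_d|\nabla u|^2\,dy_d\,dy'\Big)^{1/2}
\end{equation}
is finite. For $d\ge3$ they solve \eqref{E}--\eqref{D} in $\X$ when $\|f\|_{BMO}$ is small, uniquely in a small ball. On bounded domains they also solve it for small perturbations of the boundary values of a strictly stable smooth harmonic map. They leave open whether smallness can be dropped. We show that it can.

We use the integral formulation of \cite{DK}, in a form that makes sense on any domain. Throughout, $\Omega$ has a Green function $G$ for $-\Delta$, and its harmonic measures $\omega^x$ have total mass one on $\partial\Omega$. This covers $\Rd$ and all bounded domains. Put $\delta(x)=\dist(x,\partial\Omega)$ and
\[
\cH f(x)=\int_{\partial\Omega}f\,d\omega^x,\qquad \cN F(x)=\int_\Omega G(x,y)F(y)\,dy .
\]

\begin{definition}\label{def-sol}
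A \emph{solution with datum $f$} is a smooth map $u:\Omega\to N$ such that
\[
[u]^2:=\sup_{\Omega}\big(\delta^2|\nabla u|^2+\cN|\nabla u|^2\big)<\infty
\quad\text{and}\quad
u=\cH f+\cN\big(\Gamma(u)(\nabla u,\nabla u)\big).
\]
\end{definition}

On $\Rd$ one has $|u|_\X\le C(d)[u]$, so these are solutions in the sense of \cite{DK}. Our first result is the following.

\begin{theorem}\label{theo1}
Let $\Omega=\Rd$ and let $f:\R^{d-1}\to N$ be measurable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a solution $u$ with datum $f$ such that
\[
|u|_\X\le C(d,N)\,\|f\|_{BMO}.
\]
It converges to $f$ nontangentially almost everywhere, and it minimizes the energy with respect to compactly supported perturbations.
\item There are infinitely many solutions with datum $f$ which have these last two properties and satisfy $|u|_\X\le C(d)\diam N$.
\end{enumerate}
The same holds in a bounded $C^{1,\alpha}$ domain, with constants depending also on $\Omega$. In that case the weights in \eqref{X} are replaced by $\delta$ and the boxes by $\Omega\cap B(\xi,r)$, $\xi\in\partial\Omega$.
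\end{theorem}

Theorem \ref{theo1} is deduced from a sharp statement which needs no regularity of $\partial\Omega$. Define
\begin{equation}\label{Lambda}
\Lambda(N)=\sup\big\{\osc_N\psi:\ \psi\in C^\infty(N),\ \Hess\psi(X,X)\ge-|X|^2\text{ for all }X\in TN\big\}.
\end{equation}
Then $\Lambda(N)\le\frac12(\diam N)^2$, with equality if $N$ has nonnegative sectional curvature (Lemma \ref{lem-smooth}). For the unit sphere, $\Lambda=\pi^2/2$.

\begin{theorem}\label{theo2}
Let $f:\partial\Omega\to N$ be Borel. For every $p\in N$, every compact $K\subset\Omega$ and every $\eps>0$ there is a solution $u$ with datum $f$ such that
\[
\sup_K|u-p|\le\eps,\qquad \sup_\Omega\delta|\nabla u|\le\eps,\qquad \sup_\Omega\cN|\nabla u|^2\le\Lambda(N)+\eps .
\]
Whatever $\Omega$ and $N$ are, the statement becomes false if $\Lambda(N)$ is replaced by a smaller number.
\end{theorem}

Thus the datum imposes no constraint on the value of a solution at an interior point. In Section \ref{S4} we show that, on a bounded convex domain, the constant $p$ can be replaced by \emph{any} smooth harmonic map, at the price of larger bounds.

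\begin{remark}
The uniqueness in \cite{DK} cannot be extended to all of $\X$ for any datum, not even a constant one. Convergence almost everywhere cannot be improved to continuity up to the boundary, even for smooth $f$: the identity of $S^2$ has no continuous extension $\overline{B^3}\to S^2$. We make no claim of finite energy or of continuous dependence on $f$. The optimality in Theorem \ref{theo2} refers to the statement with $p$ prescribed. We do not determine the least constant for which \emph{some} solution always exists.
\end{remark}

\begin{remark}
The proof adds boundary layers at smaller and smaller scales. Across each layer the boundary values take one step of a geodesic random walk, and this walk is steered towards $f$. The scheme is in the tradition of Nash's iteration \cite{Na} and of Aleksandrov's construction of inner functions \cite{Al}. Lacunary scales were used by Coiculescu and Palasek \cite{CP} to disprove uniqueness for the Navier--Stokes equations in the Koch--Tataru class. The relation between geodesic barycentres, martingales and convex functions comes from stochastic differential geometry \cite{Ke,EM,Ar}. The extension of $\Gamma$ to $\R^m$, and the maximum principle which recovers the constraint, are taken from \cite{DK,Wa}.
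\end{remark}

\section{Preliminaries and auxiliary results}

Unless stated otherwise, $C$ depends only on $d$ and $N\subset\R^m$, and $C_d$ only on $d$. We fix $x_0\in\Omega$ and write $\omega=\omega^{x_0}$.

\subsection{The homogeneous theory}
Let $W_t$ be Brownian motion with generator $\Delta$ and let $\zeta$ be its exit time from $\Omega$. Then $\cH g(x)=\mathbb E^xg(W_\zeta)$ and $\cN F(x)=\mathbb E^x\int_0^\zeta F(W_t)\,dt$. A bounded continuous function $z$ has \emph{trace} $g$ if $z(W_t)\to g(W_\zeta)$ almost surely as $t\uparrow\zeta$, for every starting point. Traces commute with continuous functions. We use the following classical facts \cite{AG,Do}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For bounded Borel $g$, the function $\cH g$ has trace $g$. A bounded Green potential has trace $0$, and a bounded subharmonic function with trace $0$ is nonpositive. Together with the Riesz decomposition this gives the following. If $z$ is bounded, $\Delta z$ is continuous and $\cN((\Delta z)^-)$ is bounded, then $\cN|\Delta z|$ is bounded, and $z$ has trace $g$ if and only if $z=\cH g-\cN\Delta z$.
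\item\label{P2} If $A\subset\Omega$ is open and $F\ge0$, then $\sup_\Omega\cN(\one_AF)\le\sup_A\cN F$.
\item\label{P3} The measures $\omega^x$ are mutually absolutely continuous and have no atoms. Moreover, $\omega$-almost every $\xi\in\partial\Omega$ is regular. At such a point $\cH g(x)\to g(\xi)$ as $x\to\xi$, whenever $g$ is bounded, Borel and continuous at $\xi$.
\end{enumerate}
By \ref{P1}, a smooth harmonic map with $[u]<\infty$ is a solution with datum $f$ exactly when it has trace $f$.

For Borel $F$ and for $z\in C^1(\Omega)$ set
\[
MF=\delta^2|F|+\cN|F|,\qquad \|F\|_\cY=\sup_\Omega MF,\qquad e_z=M(|\nabla z|^2),
\]
so that $[z]^2=\sup_\Omega e_z$. Let $\cY$ be the Banach space of continuous $F:\Omega\to\R^m$ with $\|F\|_\cY<\infty$. Let $\cX$ be the space of $C^1$ maps with $\|z\|_\cX=\|z\|_\infty+[z]<\infty$. Since $MF(x)$ is the integral of $|F|$ against a positive measure, the Cauchy--Schwarz inequality and \ref{P2} give
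\begin{equation}\label{CS}
M(F_1F_2)\le M(F_1^2)^{1/2}M(F_2^2)^{1/2},\qquad \|\one_AF\|_\cY\le\sup_AMF\quad(A\text{ open}).
\end{equation}
We call $z$ \emph{tame at} $\xi\in\partial\Omega$ if $e_z(x)\to0$ as $x\to\xi$, with no restriction on the approach.

\begin{lemma}\label{lem-hom}
If $\varphi$ is bounded and Borel and $\theta=\cH\varphi$, then $e_\theta\le C_d(\cH|\varphi|^2-|\theta|^2)$.
\end{lemma}
\begin{proof}
By \ref{P1}, $2\cN|\nabla\theta|^2=\cH|\varphi|^2-|\theta|^2$. The interior gradient estimate, Jensen's inequality and the mean value property give
\[
\delta(x)^2|\nabla\theta(x)|^2\le C_d\fint_{B(x,\delta(x)/2)}|\theta-\theta(x)|^2\le C_d\,\cH\big(|\varphi-\theta(x)|^2\big)(x).
\]
The last factor equals $\cH|\varphi|^2(x)-|\theta(x)|^2$.
\end{proof}

\subsection{The Poisson equation}
We need the boundedness of $\cN:\cY\to\cX$ in a pointwise form.

\begin{lemma}\label{lem-poisson}
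If $F\in\cY$ and $w=\cN F$, then $|w|\le\cN|F|$ and $e_w\le C\|F\|_\cY\,\cN|F|$. In particular $\|w\|_\cX\le C\|F\|_\cY$.
\end{lemma}
\begin{proof}
The first bound is clear, and $w\in W^{2,s}_{loc}$ for all $s<\infty$. Since $\Delta|w|^2=2|\nabla w|^2-2w\cdot F$ and $w$ has trace $0$, \ref{P1} gives
\[
\cN|\nabla w|^2\le\cN(w\cdot F)\le\|F\|_\cY\,\cN|F|.
\]
Let $r=s\delta(x)$ with $0<s\le1/2$. Interior estimates and the superharmonicity of $\cN|F|$ yield
\[
\delta(x)|\nabla w(x)|\le C\Big(\frac1s\fint_{B(x,r)}|w|+s\,\delta(x)^2\sup_{B(x,r)}|F|\Big)\le C\Big(\frac{\cN|F|(x)}s+s\|F\|_\cY\Big).
\]
If $F\neq0$, take $s=\frac12(\cN|F|(x)/\|F\|_\cY)^{1/2}$.
\end{proof}

\subsection{Reformulation of the problem}
Let $\cP\in C_c^\infty(\R^m,\R^m)$ agree with the nearest point projection onto $N$ in a tubular neighbourhood $\mathcal U$. For $p\in N$, $\Pi_p=D\cP(p)$ is the orthogonal projection onto $T_pN$. The form $\tG=-D^2\cP$ extends $\Gamma$. For $\R^m$-valued maps set
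\[
Q(z)=\sum_{i=1}^d\tG(z)(\partial_iz,\partial_iz),\qquad \tau(z)=\Delta z+Q(z).
\]
For $N$-valued $z$, $\tau(z)$ is the tension field. If $z$ takes values in $\mathcal U$, then $\Upsilon(z)=z-\cP(z)$ satisfies $\Delta\Upsilon(z)=\tau(z)-D\cP(z)\Delta z$. The last term lies in $T_{\cP(z)}N$, and $\Upsilon(z)$ is normal to this space. Hence
\begin{equation}\label{normal}
\Upsilon(z)\cdot\Delta\Upsilon(z)=\Upsilon(z)\cdot\tau(z).
\end{equation}
By \eqref{CS}, $Q:\cX\to\cY$ is differentiable, and $DQ$ is Lipschitz on each set $\{[z]\le R\}$. We shall use the operator $\cK_z=DQ(z)\circ\cN$ on $\cY$, that is,
\begin{equation}\label{K}
\cK_zF=D\tG(z)[w](\nabla z,\nabla z)+2\tG(z)(\nabla z,\nabla w),\qquad w=\cN F.
\end{equation}
Lemma \ref{lem-poisson} and \eqref{CS} give
\begin{equation}\label{Kbound}
M(\cK_zF)\le C\big(e_z+e_z^{1/2}\big)\|F\|_\cY .
\end{equation}

\begin{lemma}\label{lem-correct}
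For each $R\ge1$ there is $\eta=\eta(R,d,N)>0$ with the following property. Let $U\in\cX$ be smooth, with an $N$-valued trace $g$. Suppose that $I-\cK_U$ is invertible and
\[
[U]\le R,\qquad\|(I-\cK_U)^{-1}\|\le R,\qquad\sup_\Omega\dist(U,N)+\|\tau(U)\|_\cY\le\eta .
\]
Then there is a solution $u$ with datum $g$ such that $I-\cK_u$ is invertible and
\[
\|u-U\|_\cX\le CR\|\tau(U)\|_\cY,\qquad e_u\le C\big(e_U+\cN|\Delta U|\big).
\]
\end{lemma}
\begin{proof}
For $u=U+\cN F$, the equation $\tau(u)=0$ is equivalent to
\[
F=(I-\cK_U)^{-1}\big[\tau(U)+Q(U+\cN F)-Q(U)-\cK_UF\big].
\]
For $\|F\|_\cY\le1$, the derivative in $F$ of the right-hand side has norm at most $C(R)\|F\|_\cY$. For small $\eta$, the right-hand side is therefore a contraction of the ball $\|F\|_\cY\le2R\|\tau(U)\|_\cY$. Let $F$ be the fixed point.

Then $u$ is $C^1$ and solves $\tau(u)=0$, so it is smooth by elliptic regularity. It has trace $g$. For small $\eta$ it takes values in $\mathcal U$, and $I-\cK_u$ is invertible. By \eqref{normal}, $|\Upsilon(u)|^2$ is subharmonic. It is bounded and has trace $0$, so $u$ takes values in $N$.

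Finally, let $w=\cN F$. Since $F=\Delta U+Q(u)$, Lemma \ref{lem-poisson} gives
\[
e_w\le C\|F\|_\cY\big(\cN|\Delta U|+e_U+e_w\big).
\]
For small $\eta$ the last term can be absorbed, and the bound on $e_u$ follows.
\end{proof}

\subsection{Oscillating boundary layers}\label{S-osc}
Let $E\subset\partial\Omega$ be compact and nonempty, and put $E_r=\{x\in\Omega:\dist(x,E)<r\}$.

As $\omega$ has no atoms, Fubini's theorem provides a unit vector $\nu$ for which the set $\{(\xi,\xi'):\nu\cdot\xi=\nu\cdot\xi'\}$ is $\omega\otimes\omega$-null. Hyperplanes orthogonal to $\nu$ are then $\omega$-null. So the function $t(\xi)=\omega\{\xi':\nu\cdot\xi'\le\nu\cdot\xi\}$ is continuous, and under $\omega$ it is uniformly distributed on $[0,1]$. The Rademacher functions $s_n=(-1)^{\lfloor2^nt\rfloor}$ are orthonormal in $L^2(\omega)$ and continuous $\omega$-almost everywhere. Choose $\rho_n\downarrow0$ with $\omega\{\dist(\cdot,E)=\rho_n\}=0$, and define
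\[
\varphi_n=s_n\one_{\{\dist(\cdot,E)<\rho_n\}},\qquad\theta_n=\cH\varphi_n .
\]

\begin{lemma}\label{lem-osc}
Let $r>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\theta_n|\le1$, $[\theta_n]\le C_d$, and $\theta_n$ is tame at $\omega$-almost every point.
\item If $\psi$ is bounded and Borel, then $\cH(\psi\varphi_n)$ and $\cH\big(\psi(\varphi_n^2-\one_E)\big)$ tend to $0$ uniformly on $\Omega\setminus E_r$.
\item $\kappa_n(r):=\sup_{\Omega\setminus E_r}|\theta_n|+\big\|\one_{\Omega\setminus E_r}|\nabla\theta_n|^2\big\|_\cY\to0$ as $n\to\infty$.
\item For $z\in\cX$,
\begin{align*}
\big\||\theta_n||\nabla z|^2\big\|_\cY&\le\sup_{E_r}e_z+\kappa_n(r)[z]^2,\\
\big\||\nabla\theta_n||\nabla z|\big\|_\cY&\le C_d\sup_{E_r}e_z^{1/2}+\kappa_n(r)^{1/2}[z],\\
\big\||z||\nabla\theta_n|^2\big\|_\cY&\le C_d\sup_{E_r}|z|+\kappa_n(r)\|z\|_\infty .
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
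(i) This follows from Lemma \ref{lem-hom} and \ref{P3}, since $\varphi_n$ is continuous almost everywhere.

(ii) Let $\psi_n$ be either of the two sequences of boundary functions. We have $s_n\to0$ weak-$*$ in $L^\infty(\omega)$, $\varphi_n^2\to\one_E$ pointwise, and $\omega^x\ll\omega$. Hence $\cH\psi_n\to0$ pointwise and boundedly. Let $h_n=|\cH\psi_n|$, extended by zero outside $\Omega$, and suppose $\rho_n<r/2$.

If $x\in\Omega$ and $\dist(x,E)=r$, then $\psi_n$ vanishes on $\partial\Omega\cap B(x,r/2)$. The strong Markov property at the exit time from $B(x,s)$ gives $h_n(x)\le\fint_{\partial B(x,s)}h_n$ for $s<r/2$. Therefore
\[
h_n(x)\le C_dr^{-d}\int_{E_{2r}}h_n .
\]
The right-hand side tends to $0$ by dominated convergence. If $\dist(x,E)>r$, a path from $x$ contributes to $\cH\psi_n(x)$ only if it meets $\{\dist(\cdot,E)=r\}$ before time $\zeta$. So the same bound holds at $x$.

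(iii) By (ii), $\eta_n=\frac1n+\sup_{\Omega\setminus E_{r/2}}|\theta_n|$ tends to $0$. Let $x\in\Omega\setminus E_r$. The ball $B(x,\delta(x)/2)$ misses $E_{r/2}$, because $\delta(x)\le\dist(x,E)$. Hence $\delta(x)|\nabla\theta_n(x)|\le C_d\eta_n$. Next, the convex function $\chi(t)=(t^2+\eta_n^2)^{1/2}$ has $\chi''\ge1/(3\eta_n)$ for $|t|\le\eta_n$. By \ref{P1},
\[
\cN\big(\one_{\Omega\setminus E_r}|\nabla\theta_n|^2\big)\le3\eta_n\,\cN\big(\Delta\chi(\theta_n)\big)=3\eta_n\big(\cH\chi(\varphi_n)-\chi(\theta_n)\big)\le3\eta_n .
\]

(iv) Split $\Omega$ into $E_r$ and its complement, and use \eqref{CS} and (i).
\end{proof}

\subsection{A Lyapunov function on the target}
Write $d_N$ for the distance in $N$ and $D_N=\diam N$. The mollification in the next lemma is a variant of that of Greene and Wu \cite{GW}.

\begin{lemma}\label{lem-smooth}
Let $\psi:N\to\R$ be bounded. Suppose that $t\mapsto\psi(c(t))+t^2/2$ is convex for every unit speed geodesic $c$. Then $\osc\psi\le\Lambda(N)$. Moreover $\Lambda(N)\le D_N^2/2$, with equality if $N$ has nonnegative sectional curvature.
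\end{lemma}
\begin{proof}
A convex function which is bounded on $[-2,2]$ is Lipschitz on $[-1,1]$, with a constant depending only on the bound. So $\psi$ is Lipschitz. In this proof $C$ may depend on $\psi$. Let $\chi_\sigma$ be a standard mollifier on $\R^m$ supported in $\{|z|\le\sigma\}$, with $\sigma$ small, and put
\[
\psi_\sigma(p)=\int\psi\big(\cP(p+z)\big)\chi_\sigma(z)\,dz .
\]
Then $\psi_\sigma\in C^\infty(N)$ and $\psi_\sigma\to\psi$ uniformly.

Let $c$ be a unit speed geodesic and $|z|\le\sigma$. The curve $c_z=\cP(c+z)$ has speed at most $1+C\sigma$ and covariant acceleration at most $C\sigma$. So $c_z(t)$ lies within $C(\sigma t^2+|t|^3)$ of $\exp_{c_z(0)}(tc_z'(0))$. It follows that
\[
\psi(c_z(t))+\psi(c_z(-t))-2\psi(c_z(0))\ge-(1+C\sigma+C|t|)t^2 .
\]
Averaging in $z$ and letting $t\to0$ gives $\Hess\psi_\sigma(X,X)\ge-(1+C\sigma)|X|^2$. Hence $\osc\psi_\sigma\le(1+C\sigma)\Lambda(N)$, and we let $\sigma\to0$.

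If $\psi$ is as in \eqref{Lambda} and is maximal at $p$, then $\psi(q)\ge\psi(p)-d_N(p,q)^2/2$ for all $q$. Thus $\Lambda(N)\le D_N^2/2$. In nonnegative curvature, Toponogov's theorem shows that the first part applies to $\psi=-d_N(p,\cdot)^2/2$ for every $p$. This gives equality.
\end{proof}

For $L:N\times N\to\R$ and $X\in T_pN$ set
\[
T_XL(p,q)=\tfrac12\big[L(\exp_pX,q)+L(\exp_p(-X),q)+|X|^2\big].
\]

\begin{proposition}\label{prop-L}
Let $\beta\in(0,1]$ and $\eps>0$. There is a continuous function $L:N\times N\to[0,\Lambda(N)+\eps]$, vanishing exactly on the diagonal, with the following property. Whenever $p\neq q$, there is $X\in T_pN$ with $|X|\le\beta$ and $T_XL(p,q)<L(p,q)$.
\end{proposition}
\begin{proof}
For continuous $L$ put $TL(p,q)=\min_{|X|\le\beta}T_XL(p,q)$. The operator $T$ is monotone and commutes with the addition of constants. It preserves continuity and nonnegativity, and $TL\le L$.

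\textbf{Step 1.} \emph{A first Lyapunov function.} The function $h(s)=2(D_N+1)s-s^2$ increases on $[0,D_N+1]$. Let $L_0=h\circ d_N$. Given $p\ne q$, put $s=d_N(p,q)$. Let $X$ have length $t=\min(s,\beta)$ and point along a minimizing geodesic from $p$ to $q$. Then
\[
T_XL_0(p,q)\le\tfrac12\big[h(s-t)+h(s+t)+t^2\big]=h(s)-t^2/2 .
\]
So $TL_0<L_0$ off the diagonal.

\textbf{Step 2.} \emph{Lowering the maximum.} We iterate $T$, as in the lamination procedure of \cite{KS}. The functions $L_j=T^jL_0$ decrease to a bounded function $L_\infty\ge0$ which vanishes on the diagonal. From $L_{j+1}\le T_XL_j$ we get $L_\infty\le T_XL_\infty$ for $|X|\le\beta$. Thus, for each $q$ and each unit speed geodesic $c$, the function $L_\infty(c(t),q)+t^2/2$ is midpoint convex on every interval of length $2\beta$. Being locally bounded, it is convex. Lemma \ref{lem-smooth} gives $L_\infty\le\Lambda(N)$. By Dini's theorem, applied to $\max(L_j,\Lambda(N))$, there is $j_0\ge1$ with $L_{j_0}\le\Lambda(N)+\eps/2$.

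\textbf{Step 3.} \emph{Strict descent.} Let $\eta=\eps/(2j_0)$ and
\[
L=\min_{0\le j\le j_0}(L_j+j\eta).
\]
Then $L$ is continuous, $0\le L\le\Lambda(N)+\eps$, and $L$ vanishes on the diagonal. Let $p\ne q$, and let $j$ attain the minimum at $(p,q)$. If $j=0$, then $TL\le TL_0<L_0=L$ at $(p,q)$. If $j\ge1$, then $TL\le TL_{j-1}+(j-1)\eta=L-\eta$ there. In both cases $0\le TL(p,q)<L(p,q)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Idea and structure of the proofs}
If $c$ is a geodesic and $\theta$ is a harmonic function, then $c\circ\theta$ is a harmonic map. Let $u$ be harmonic and let $a\in\R^m$. Then $\exp_u(\theta_n\Pi_ua)$ is almost harmonic, provided $u$ hardly varies where $\theta_n$ does. Away from $E$ this map is close to $u$, while on $E$ its boundary values have moved by $\pm\Pi_ua$ along a geodesic. We correct it to an exact solution, and choose $a$ and $E$ so that the mean of $L(\cdot,f)$ decreases. The class of maps which is preserved by this step is the following.

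\begin{definition}
A solution $u$, with some datum $g$, is \emph{admissible} if it is tame at $\omega$-almost every boundary point and $I-\cK_u$ is invertible on $\cY$.
\end{definition}

Constant maps are admissible. The existence part of Theorem \ref{theo2} is therefore the case $v\equiv p$ of the next result.

\begin{theorem}\label{theo3}
Let $v$ be admissible, let $f:\partial\Omega\to N$ be Borel, let $K\subset\Omega$ be compact and let $\eps>0$. There is a solution $u$ with datum $f$ such that $\sup_K|u-v|\le\eps$ and
\[
\|\delta\nabla u\|_\infty\le\|\delta\nabla v\|_\infty+\eps,\qquad
\big\|\cN|\nabla u|^2\big\|_\infty\le\big\|\cN|\nabla v|^2\big\|_\infty+\Lambda(N)+\eps .
\]
\end{theorem}

\subsection{Adding one layer}
In the next proposition it is essential that $a_0$ does not depend on $u$.

\begin{proposition}\label{prop-step}
There is $a_0=a_0(d,N)\in(0,1]$ with the following property. Let $u$ be admissible with datum $g$. Let $E\subset\partial\Omega$ be a nonempty compact set of points at which $u$ is tame, and let $\varphi_n,\theta_n$ be as in Section \ref{S-osc}. Let $a\in\R^m$ with $|a|\le a_0$, and put $b(p)=|\Pi_pa|^2$. Then for large $n$ there are admissible solutions $u_n$ with data
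\[
g_n=\exp_g(\varphi_n\Pi_ga)
\]
such that $u_n\to u$ in $C^1_{loc}(\Omega)$ and
\begin{gather}
|\nabla u_n|^2=|\nabla u|^2+b(u)|\nabla\theta_n|^2+Z_n,\qquad\|Z_n\|_\cY\to0,\label{s1}\\
\cN|\nabla u_n|^2\le\cN|\nabla u|^2+\tfrac12\cH\big(b(g)\varphi_n^2\big)+o(1)\quad\text{uniformly in }\Omega,\label{s2}\\
\limsup_{n\to\infty}\|\delta\nabla u_n\|_\infty\le\max\big\{\|\delta\nabla u\|_\infty,\ C_d|a|\big\}.\label{s3}
\end{gather}
\end{proposition}
\begin{proof}
Since $E$ is compact and $u$ is tame at each of its points,
\begin{equation}\label{tameE}
\sup_{E_r}e_u\to0\quad\text{as }r\to0 .
\end{equation}
Put $\cE_n=|\theta_n||\nabla u|^2+|\nabla\theta_n||\nabla u|$. In Lemma \ref{lem-osc}(iv) let first $n\to\infty$ and then $r\to0$. This gives $\|\cE_n\|_\cY\to0$.

\textbf{Step 1.} \emph{The approximate solution.} For $z\in\mathcal U$ and $|t|\le1$ let
\[
\gamma(z,t)=z-\cP(z)+\exp_{\cP(z)}\big(t\Pi_{\cP(z)}a\big).
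\]
Since $\gamma(z,0)=z$, we have $D_z\gamma=I+O(|t|)$ and $D_z^2\gamma=O(|t|)$ for $z\in N$. The constants are uniform for $|a|\le1$.

The map $U_n=\gamma(u,\theta_n)$ is $N$-valued and has trace $g_n$. Let $X_n=\partial_t\gamma(u,\theta_n)$. Geodesics have constant speed, so $|X_n|^2=b(u)\le|a|^2$. Using $\Delta\theta_n=0$ and $|\Delta u|\le C|\nabla u|^2$, we find
\begin{align}
\partial_iU_n&=\partial_iu+X_n\partial_i\theta_n+O(|\theta_n||\nabla u|),\label{gradU}\\
\Delta U_n&=\Delta u+\partial_t^2\gamma(u,\theta_n)|\nabla\theta_n|^2+O(\cE_n),\label{lapU}\\
Q(U_n)&=Q(u)+\tG(U_n)(X_n,X_n)|\nabla\theta_n|^2+O(\cE_n).\nonumber
\end{align}
Add the last two lines. The terms in $|\nabla\theta_n|^2$ cancel by the geodesic equation, and $\tau(u)=0$. Hence $\|\tau(U_n)\|_\cY\le C\|\cE_n\|_\cY\to0$. Also $[U_n]\le C([u]+1)$.

\textbf{Step 2.} \emph{Uniform invertibility.} Let $S_n=\cK_{U_n}-\cK_u$. By \eqref{K} and \eqref{gradU}, for $F\in\cY$ and $w=\cN F$,
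\[
|S_nF|\le C\big(|a|^2|\nabla\theta_n|^2|w|+|a||\nabla\theta_n||\nabla w|\big)+C\big(\cE_n|w|+|\theta_n||\nabla u||\nabla w|\big).
\]
By \eqref{CS} and Lemma \ref{lem-poisson}, the second bracket has norm at most $C(\|\cE_n\|_\cY+\|\cE_n\|_\cY^{1/2})\|F\|_\cY$. Thus
\begin{equation}\label{Sn}
\|S_nF\|_\cY\le C|a|\Big(\big\||w||\nabla\theta_n|^2\big\|_\cY+\big\||\nabla\theta_n||\nabla w|\big\|_\cY\Big)+o(1)\|F\|_\cY,
\end{equation}
where $o(1)$ does not depend on $F$. We draw two conclusions.

First, $\limsup\|S_n\|\le C_1|a|$ with $C_1=C_1(d,N)$. We fix $a_0=\min\{1,1/(4C_1)\}$, so that $\|S_n\|\le1/2$ for large $n$.

Second, let $F=\cK_uF_0$ with $\|F_0\|_\cY\le1$. By \eqref{Kbound} and Lemma \ref{lem-poisson}, $\|F\|_\cY\le C(u)$ and
\[
|w|+e_w\le C(u)\,e_u^{1/2}\quad\text{in }\Omega .
\]
By \eqref{tameE} and Lemma \ref{lem-osc}(iv), the right-hand side of \eqref{Sn} then tends to $0$ uniformly in $F_0$. That is, $\|S_n\cK_u\|\to0$.

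Now
\[
I-\cK_{U_n}=(I-S_n)(I-\cK_u)-S_n\cK_u .
\]
So for large $n$ this operator is invertible, and its inverse has norm at most $4\|(I-\cK_u)^{-1}\|$.

\textbf{Step 3.} \emph{The exact solution.} For large $n$, Lemma \ref{lem-correct} applies to $U_n$ with $R$ independent of $n$. It gives a solution $u_n$ with datum $g_n$ such that $I-\cK_{u_n}$ is invertible and $\|u_n-U_n\|_\cX\to0$. By \eqref{gradU} and \eqref{lapU} it also gives $e_{u_n}\le C(e_u+e_{\theta_n})$. Hence $u_n$ is tame almost everywhere, and so it is admissible.

By Lemma \ref{lem-osc}(iii), $\theta_n\to0$ in $C^1_{loc}$, whence $u_n\to u$ in $C^1_{loc}$. Squaring \eqref{gradU} and using $[u_n-U_n]\to0$ gives \eqref{s1}. Next,
\[
\Delta\big(b(u)\theta_n^2\big)=2b(u)|\nabla\theta_n|^2+O(\cE_n).
\]
The function $b(u)\theta_n^2$ is nonnegative and has trace $b(g)\varphi_n^2$. So \ref{P1} gives
\[
2\cN\big(b(u)|\nabla\theta_n|^2\big)\le\cH\big(b(g)\varphi_n^2\big)+C\|\cE_n\|_\cY,
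\]
and \eqref{s2} follows. Finally, by \eqref{s1} and Lemma \ref{lem-osc},
\[
\delta^2|\nabla u_n|^2\le
\begin{cases}\|\delta\nabla u\|_\infty^2+o(1)&\text{on }\Omega\setminus E_r,\\ \sup_{E_r}e_u+C_d^2|a|^2+o(1)&\text{on }E_r.\end{cases}
\]
Letting $n\to\infty$ and then $r\to0$ proves \eqref{s3}.
\end{proof}

\subsection{Proof of Theorem \ref{theo2}}
We first prove Theorem \ref{theo3}, and then the optimality of $\Lambda=\Lambda(N)$.

\begin{proof}[Proof of Theorem \ref{theo3}]
Choose $\beta\in(0,a_0]$ with $C_d\beta\le\eps/2$ and $\beta^2\le\eps/2$, where $C_d$ is the constant in \eqref{s3}. Let $L$ be given by Proposition \ref{prop-L}, with $\max L\le\Lambda+\eps/4$. For an admissible $u$ with datum $g$ set
\[
\Phi_u=\cN|\nabla u|^2+\cH\big(L(g,f)\big),\qquad J(u)=\int L(g,f)\,d\omega .
\]
Call $u$ \emph{good} if it is admissible and
\[
\|\delta\nabla u\|_\infty<\|\delta\nabla v\|_\infty+\eps,\qquad\sup_\Omega\Phi_u<\big\|\cN|\nabla v|^2\big\|_\infty+\Lambda+\eps .
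\]
The map $v$ is good.

\begin{claim}\label{claim}
For each integer $j\ge1$ there is $c_j>0$ with the following property. If $u$ is good and $J(u)\ge2/j$, then $E$ and $a$ in Proposition \ref{prop-step} can be chosen so that, for all large $n$, $u_n$ is good and $J(u_n)\le J(u)-c_j$.
\end{claim}

\textbf{Part 1.} \emph{Proof of the claim.} For $a\in\R^m$ with $|a|\le\beta$ consider the continuous function
\[
\ell_a(p,q)=L(p,q)-T_{\Pi_pa}L(p,q).
\]
By Proposition \ref{prop-L}, the open sets $\{\ell_a>0\}$ cover the compact set $\{L\ge1/j\}$. So there are a finite set $A_j$ of such vectors and a number $\lambda_j>0$ with $\max_{a\in A_j}\ell_a\ge\lambda_j$ on $\{L\ge1/j\}$.

Since $J(u)\ge2/j$, the set $\{L(g,f)\ge1/j\}$ has measure at least $1/(j\max L)$. By inner regularity of $\omega$, we find $a\in A_j$ and a compact set $E$ of points where $u$ is tame such that
\[
\ell_a(g,f)\ge\lambda_j\ \text{ on }E,\qquad\omega(E)\ge m_j:=(2j\,\#A_j\max L)^{-1}.
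\]
Let $u_n$ and $g_n$ be given by Proposition \ref{prop-step}, and put
\[
\psi=\tfrac12\big[L(\exp_g(\Pi_ga),f)-L(\exp_g(-\Pi_ga),f)\big].
\]
As $\varphi_n$ takes only the values $0$ and $\pm1$,
\[
L(g_n,f)+\tfrac12b(g)\varphi_n^2=L(g,f)-\ell_a(g,f)\varphi_n^2+\psi\varphi_n .
\]
By Lemma \ref{lem-osc}(ii), for each $r>0$ we have, uniformly on $\Omega\setminus E_r$,
\begin{equation}\label{descent}
\cH\big(L(g_n,f)\big)+\tfrac12\cH\big(b(g)\varphi_n^2\big)\le\cH\big(L(g,f)\big)-\lambda_j\cH\one_E+o(1).
\end{equation}
Evaluating at $x_0$ gives $J(u_n)\le J(u)-c_j$ for large $n$, with $c_j=\lambda_jm_j/2$.

Now fix $r$ with $\sup_{E_r}e_u\le\eps/4$. On $\Omega\setminus E_r$, \eqref{s2} and \eqref{descent} give $\Phi_{u_n}\le\Phi_u+o(1)$. On $E_r$, \eqref{s2} alone gives
\[
\Phi_{u_n}\le\tfrac14\eps+\tfrac12\beta^2+\max L+o(1)\le\Lambda+\tfrac34\eps+o(1).
\]
Together with \eqref{s3}, this shows that $u_n$ is good for large $n$. The claim is proved.

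\textbf{Part 2.} \emph{The iteration.} Let $K\subset K_0\subset K_1\subset\cdots$ be compact subsets of $\Omega$ whose interiors cover $\Omega$. We construct good maps $u^k$ with data $g^k$, starting from $u^0=v$. If $J(u^k)=0$, then $g^k=f$ almost everywhere; we stop and take $u=u^k$. Otherwise we apply Claim \ref{claim} with the least $j$ such that $J(u^k)\ge2/j$. We set $u^{k+1}=u_n$, where $n$ is so large that, in addition,
\[
\sup_{K_k}\big(|u^{k+1}-u^k|+|\nabla u^{k+1}-\nabla u^k|\big)\le2^{-k-1}\eps,\qquad\|Z^k\|_\cY\le2^{-k}.
\]
Here $Z^k$ is the remainder in \eqref{s1}.

Suppose the process does not stop. Then $J(u^k)\to0$. Otherwise only finitely many $j$ would be used, and $J$ would drop by a fixed amount at each step. Since $L$ is continuous and positive off the diagonal, $g^k\to f$ in $\omega$-measure. By \ref{P3}, $\cH g^k\to\cH f$ pointwise.

The maps $u^k$ converge in $C^1_{loc}$ to a map $u:\Omega\to N$. It satisfies the three bounds of the theorem, the last one by Fatou's lemma. By \eqref{s1}, $|\nabla u^k|^2\le|\nabla u^{k+1}|^2+|Z^k|$. Hence, for all $k$,
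\[
|\nabla u^k|^2\le|\nabla u|^2+\sum_{i\ge0}|Z^i| .
\]
The right-hand side has a bounded Green potential. By dominated convergence we can pass to the limit in $u^k=\cH g^k+\cN Q(u^k)$, and we obtain $u=\cH f+\cN Q(u)$. As $u$ is $C^1$, it is smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Existence is Theorem \ref{theo3} with $v\equiv p$. Suppose that the statement holds with $\lambda$ in place of $\Lambda(N)$. Let $\psi$ be as in \eqref{Lambda}, with its maximum at $p$ and its minimum at $q$. Take $f\equiv q$ and $K=\{x_0\}$. As $u$ is harmonic,
\[
\Delta\psi(u)=\sum_i\Hess\psi(\partial_iu,\partial_iu)\ge-|\nabla u|^2 .
\]
By \ref{P1}, $\psi(u(x_0))-\psi(q)\le\cN|\nabla u|^2(x_0)\le\lambda+\eps$. Letting $\eps\to0$ gives $\osc\psi\le\lambda$. Hence $\Lambda(N)\le\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{theo1}}
Let $\Omega$ be $\Rd$ or a bounded $C^{1,\alpha}$ domain. In the second case constants may depend on $\Omega$. Harmonic measure and surface measure have the same null sets, so we may assume that $f$ is Borel. We use two kernel estimates.
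\begin{enumerate}[label=(\alph*)]
\item The Poisson kernel is at most $C_d\,\delta(x)|x-\xi|^{-d}$.
\item For $\xi\in\partial\Omega$ and $0<r<\diam\Omega$ there is $x\in\Omega$ with $G(x,y)\ge C_d^{-1}r^{1-d}\delta(y)$ for all $y\in\Omega\cap B(\xi,r)$.
\end{enumerate}
On $\Rd$ both follow from the explicit formulas. On $C^{1,\alpha}$ domains they are standard consequences of the estimate $G(x_0,\cdot)\approx\delta$ near $\partial\Omega$ \cite{Wi} and the boundary Harnack principle \cite{JeK}.

\begin{proof}
\textbf{Step 1.} \emph{The estimates.} By (b), $|u|_\X\le C_d[u]$. Put $U=\cH f$ and
\[
\|f\|_*^2=\sup_{x\in\Omega}\int|f-U(x)|^2\,d\omega^x=\sup_\Omega\big(\cH|f|^2-|U|^2\big).
\]
By (a), a decomposition into dyadic annuli and the John--Nirenberg inequality, we have $\|f\|_*\le C\|f\|_{BMO}$.

Clearly $\dist(U,N)\le\|f\|_*$, and $[U]\le C\|f\|_*$ by Lemma \ref{lem-hom}. Also $\|\tau(U)\|_\cY=\|Q(U)\|_\cY\le C\|f\|_*^2$. Suppose that $\|f\|_*\le\eps_1$, with $\eps_1$ small. Then $\|\cK_U\|\le1/2$ by \eqref{Kbound}, and Lemma \ref{lem-correct} with $R=2$ gives a solution with $[u]\le C\|f\|_*$. This is the case treated in \cite{DK}.

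For arbitrary $f$, Theorem \ref{theo2} with $\eps\le\min(D_N,D_N^2)$ gives solutions with $[u]\le2D_N$. Their values at $x_0$ are dense in $N$, so there are infinitely many. If $\|f\|_*>\eps_1$, they satisfy $[u]\le2D_N\eps_1^{-1}\|f\|_*$. This proves the bounds in (i) and (ii). By decreasing $\eps_1$ and $\eps$, we can make $\|\delta\nabla u\|_\infty$ smaller than any given constant in both cases.

\textbf{Step 2.} \emph{Nontangential convergence.} This step applies to any solution on $\Rd$ or on a bounded Lipschitz domain. We use three facts from \cite{HW} and \cite[Chapter 9]{AG}.
\begin{itemize}
\item $\cH f\to f$ nontangentially $\omega$-almost everywhere.
\item A Green potential has minimal fine limit $0$ at $\omega$-almost every point.
\item If $x_j\to\xi$ nontangentially and $0<c<1$, then $\bigcup_jB(x_j,c\delta(x_j))$ is not minimally thin at $\xi$.
\end{itemize}
Let $z=u-\cH f$. Then $|z|\le C\cN|\nabla u|^2$, and $\delta|\nabla z|$ is bounded. Suppose that $|z(x_j)|\ge\eta>0$ along a nontangential sequence $x_j\to\xi$. Then $|z|\ge\eta/2$ on the balls $B(x_j,c\delta(x_j))$ for some $c>0$. So $\cN|\nabla u|^2$ does not have minimal fine limit $0$ at $\xi$. This can happen only on a null set.

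\textbf{Step 3.} \emph{Minimality.} Let $\tilde u\in W^{1,2}_{loc}(\Omega,N)$ be such that $\phi=\tilde u-u$ has compact support. The vector $Q(u)$ is normal to $T_uN$, and the normal component of $\phi$ is at most $C|\phi|^2$. Hence
\[
\int\big(|\nabla\tilde u|^2-|\nabla u|^2\big)=\int|\nabla\phi|^2+2\int Q(u)\cdot\phi\ge\int|\nabla\phi|^2-C\|\delta\nabla u\|_\infty^2\int\frac{|\phi|^2}{\delta^2}.
\]
Hardy's inequality $\int|\phi|^2/\delta^2\le C\int|\nabla\phi|^2$ holds on $\Rd$ and on bounded Lipschitz domains \cite{Ne}. So the right-hand side is nonnegative when $\|\delta\nabla u\|_\infty$ is small, as arranged in Step 1.
\end{proof}

\section{Approximation of harmonic maps in bounded domains}\label{S4}

In \cite[Section 4]{DK}, a solution is found near a strictly stable smooth harmonic map $v$, provided the datum is close to $v|_{\partial\Omega}$. There, nearness is measured in the analogue of the norm of $\X$. We show that the condition on the datum is unnecessary if nearness is understood locally uniformly. On convex domains no condition on $v$ is needed either.

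A harmonic map $v$ with bounded gradient is \emph{nondegenerate} if it has no nonzero Jacobi field in $W^{1,2}_0(\Omega)$. This is the case when the second variation of the energy is positive definite.

\begin{theorem}\label{theo4}
Let $v:\Omega\to N$ be a smooth harmonic map. Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ is a bounded Lipschitz domain, and $v$ has bounded gradient and is nondegenerate;
\item $\Omega$ is bounded and convex.
\end{enumerate}
Then, for every Borel map $f:\partial\Omega\to N$, the map $v$ is a locally uniform limit of solutions with datum $f$. Each of them converges to $f$ nontangentially $\omega$-almost everywhere.
\end{theorem}

\begin{lemma}\label{lem-adm}
In case \textup{(i)}, $v$ is admissible.
\end{lemma}
\begin{proof}
The map $v$ extends continuously to $\overline\Omega$. We have $e_v\le C(v)(\delta^2+\cN1)$, which tends to $0$ at $\partial\Omega$. So $v$ is a solution, and it is tame at every boundary point.

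The operator $\cK_v$ is compact. Indeed, let $(F_j)$ be bounded in $\cY$. By interior estimates, a subsequence of $\cN F_j$ converges in $C^1_{loc}$. Along it, $\cK_vF_j$ converges locally uniformly. By \eqref{CS} and \eqref{Kbound}, $\|\one_{\{\delta<r\}}\cK_vF_j\|_\cY\to0$ as $r\to0$, uniformly in $j$. So the subsequence $\cK_vF_j$ is Cauchy in $\cY$.

By the Fredholm alternative, it remains to show that $F=\cK_vF$ implies $F=0$. The function $w=\cN F$ solves $\Delta w+DQ(v)w=0$, so it is smooth and $|\Delta w|\le C(v)(|w|+|\nabla w|)$. By \eqref{Kbound} it tends to $0$ at $\partial\Omega$. For $\eta>0$, the function $\chi=(1-\eta/|w|)_+$ has compact support. Testing the equation with $\chi w$ gives
\[
\int\chi|\nabla w|^2\le C(v)\int\chi|w|\big(|w|+|\nabla w|\big)\le\frac12\int\chi|\nabla w|^2+C(v)\int|w|^2 .
\]
Letting $\eta\to0$ shows that $w\in W^{1,2}_0(\Omega)$.

Put $w^\perp=w-\Pi_vw$. As $t\to0$ we have $\Upsilon(v+tw)=tw^\perp+O(t^2)$ in $C^2_{loc}$, and $\tau(v+tw)=O(t^2)$. The terms of order $t^2$ in \eqref{normal} give $w^\perp\cdot\Delta w^\perp=0$. So $|w^\perp|^2$ is subharmonic. It vanishes on $\partial\Omega$, and therefore $w^\perp=0$.

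Thus $v_t=\cP(v+tw)$ is an $N$-valued variation of $v$ with derivative $w$, and $\frac{d}{dt}\tau(v_t)|_{t=0}=0$. This says that $w$ is a Jacobi field. Hence $w=0$ and $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo4}]
Case (i) follows from Lemma \ref{lem-adm}, Theorem \ref{theo3}, and Step 2 in the proof of Theorem \ref{theo1}.

In case (ii), assume that $0\in\Omega$ and put $v_\lambda(x)=v(\lambda x)$ for $0<\lambda<1$. These maps are harmonic with bounded gradient, and $v_\lambda\to v$ locally uniformly as $\lambda\to1$. Bounded convex domains are Lipschitz. So by case (i) it suffices to show that $v_\lambda$ is degenerate for at most countably many $\lambda$. We argue as in Smale's index theorem \cite{Sm}.

Let $\mu_1(\lambda)\le\mu_2(\lambda)\le\cdots$ be the Dirichlet eigenvalues of the Jacobi operator of $v$ on $\lambda\Omega$. The map $v_\lambda$ is degenerate exactly when $\mu_j(\lambda)=0$ for some $j$. Suppose that $\mu_j(\lambda)=\mu_j(\lambda')=0$ with $\lambda<\lambda'$. Extend the first $j$ eigenfields on $\lambda\Omega$ by zero. Some nonzero combination $w$ of them is orthogonal to the first $j-1$ eigenfields on $\lambda'\Omega$.

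The second variation at $w$ is at most $0=\mu_j(\lambda')$. By the variational characterization of $\mu_j(\lambda')$, $w$ is a Jacobi field on $\lambda'\Omega$. It therefore satisfies $|\Delta w|\le C(v,\lambda')(|w|+|\nabla w|)$ there, and it vanishes on the nonempty open set $\lambda'\Omega\setminus\lambda\overline\Omega$. By unique continuation for this differential inequality \cite{Aro}, $w=0$. This is a contradiction. So each $j$ accounts for at most one $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~B. Aleksandrov, \emph{The existence of inner functions in a ball}, Mat. Sb. 118 (1982), 147--163.

\bibitem{AG} D.~H. Armitage and S.~J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem{Ar} M. Arnaudon, \emph{Barycentres convexes et approximations des martingales continues dans les vari\'et\'es}, S\'eminaire de Probabilit\'es XXIX, Lecture Notes in Math. 1613, Springer, 1995, 70--85.

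\bibitem{Aro} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{ACM} P. Avil\'es, H.~I. Choi and M. Micallef, \emph{Boundary behavior of harmonic maps on non-smooth domains and complete negatively curved manifolds}, J. Funct. Anal. 99 (1991), 293--331.

\bibitem{BH} Y. Benoist and D. Hulin, \emph{Bounded harmonic maps}, arXiv:2303.16673.

\bibitem{CP} M.~P. Coiculescu and S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv:2503.14699.

\bibitem{DK} G. Diebou Yomgne and H. Koch, \emph{Dirichlet problem for weakly harmonic maps with rough data}, arXiv preprint, October 2021; Comm. Partial Differential Equations 47 (2022).

\bibitem{Do} J.~L. Doob, \emph{Classical Potential Theory and Its Probabilistic Counterpart}, Springer, 1984.

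\bibitem{EM} M. \'Emery and G. Mokobodzki, \emph{Sur le barycentre d'une probabilit\'e dans une vari\'et\'e}, S\'eminaire de Probabilit\'es XXV, Lecture Notes in Math. 1485, Springer, 1991, 220--233.

\bibitem{GW} R.~E. Greene and H. Wu, \emph{On the subharmonicity and plurisubharmonicity of geodesically convex functions}, Indiana Univ. Math. J. 22 (1973), 641--653.

\bibitem{HKW} S. Hildebrandt, H. Kaul and K.-O. Widman, \emph{An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. 138 (1977), 1--16.

\bibitem{HW} R.~A. Hunt and R.~L. Wheeden, \emph{Positive harmonic functions on Lipschitz domains}, Trans. Amer. Math. Soc. 147 (1970), 507--527.

\bibitem{JK} W. J\"ager and H. Kaul, \emph{Uniqueness and stability of harmonic maps and their Jacobi fields}, Manuscripta Math. 28 (1979), 269--291.

\bibitem{JeK} D. Jerison and C.~E. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982), 80--147.

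\bibitem{Ke} W.~S. Kendall, \emph{Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence}, Proc. London Math. Soc. 61 (1990), 371--406.

\bibitem{KT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. 157 (2001), 22--35.

\bibitem{KS} R.~V. Kohn and G. Strang, \emph{Optimal design and relaxation of variational problems, II}, Comm. Pure Appl. Math. 39 (1986), 139--182.

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem{Ne} J. Ne\v{c}as, \emph{Sur une m\'ethode pour r\'esoudre les \'equations aux d\'eriv\'ees partielles du type elliptique, voisine de la variationnelle}, Ann. Scuola Norm. Sup. Pisa 16 (1962), 305--326.

\bibitem{Ri} T. Rivi\`ere, \emph{Everywhere discontinuous harmonic maps into spheres}, Acta Math. 175 (1995), 197--226.

\bibitem{Sm} S. Smale, \emph{On the Morse index theorem}, J. Math. Mech. 14 (1965), 1049--1055.

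\bibitem{Wa} C. Wang, \emph{Well-posedness for the heat flow of harmonic maps and the liquid crystal flow with rough initial data}, Arch. Ration. Mech. Anal. 200 (2011), 1--19.

\bibitem{Wi} K.-O. Widman, \emph{Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations}, Math. Scand. 21 (1967), 17--37.

\end{thebibliography}

\end{document}
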